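# Local intersection numbers on semistable models: the sharp Hölder threshold and closed formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Kolb and Amini proved that, on a product of semistable curves, the local intersection numbers of the piecewise linear interpolants of piecewise smooth functions converge. We extend this theorem from products of curves to proper strictly semistable schemes, and from smooth functions to Hölder functions. For each scheme we find the exact Hölder threshold for convergence and the exact rate. For products of curves we also evaluate all coefficients of Kolb's formula, and we rewrite that formula so that every coefficient is $(-1)^d$.

## 1. Introduction

### 1.1 Setting

Let $R$ be a complete discrete valuation ring with uniformizer $\varpi$, fraction field $K$ and algebraically closed residue field. Let $\mathcal X$ be a proper regular strictly semistable $R$-scheme of relative dimension $d\ge1$. Let $E_1,\dots,E_r$ be the components of its special fibre. As in [K2], we assume that there are no multiple simplices: nonempty intersections of components are connected. Write $[d]=\{1,\dots,d\}$.

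The dual complex $\Delta\subset\mathbb R^r$ has the basis vectors $e_j$ as vertices. A face $\sigma$, with relative interior $\sigma^\circ$, corresponds to a stratum $E_\sigma$ of dimension $d-\dim\sigma$. If $\sigma$ has vertices $j_0<\dots<j_m$, the coordinates $t_a=x_{j_a}+\dots+x_{j_m}$ identify it with $\{1\ge t_1\ge\dots\ge t_m\ge0\}$.

Cutting $\Delta$ by the hyperplanes $x_a+x_{a+1}+\dots+x_b\in\frac1n\mathbb Z$ gives the standard $n$-fold subdivision $\Delta_n$, with vertex set $V_n=\Delta\cap\frac1n\mathbb Z^r$. It is the dual complex of a strictly semistable model $\mathcal X_n$ over $R[\varpi^{1/n}]$, with components $Z_x$ for $x\in V_n$. For real functions on $\Delta$ put
$$
D_n(f)=\sum_{x\in V_n}nf(x)Z_x,\qquad
\langle f_0,\dots,f_d\rangle_n=\frac1n\deg\big(D_n(f_0)\cdots D_n(f_d)\big).
$$
This number depends only on the piecewise affine interpolants $f_i^{(n)}$ on $\Delta_n$. We abbreviate it to $\langle f\rangle_n$, and we write $\langle f\rangle$ for its limit when that exists.

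### 1.2 Previous results

Let $\mathcal X$ be the Gross–Schoen model of the $d$-th power of a curve with reduction graph $\Gamma$. Then $\Delta=\Gamma^d$, and $\langle f\rangle_n$ is Kolb's $\langle f_0^{(n)},\dots,f_d^{(n)}\rangle_{W,n}$. If the $f_i$ are $C^\infty$ on each simplex, the limit exists and
$$
\langle f\rangle=\sum_{\mathcal P}\frac1{2^{d+|\mathcal P|}}
\sum_{\substack{v_0,\dots,v_d\subseteq[d]\\ \sum\alpha(v_i,\mathcal P)=d+|\mathcal P|}}
\deg_\square(F_{v_0}\cdots F_{v_d})\int_{\mathrm{Diag}_{\mathcal P}}\prod_iD^{v_i}_{\alpha(v_i,\mathcal P)}f_i. \tag{1}
$$
Here $\mathcal P$ runs over the partitions of $[d]$, and $\alpha(v,\mathcal P)$ counts the blocks that meet $v$. The $D^v_\alpha$ are generalized derivatives. The coefficients are intersection numbers on a standard cube, recalled in §7.

Zhang [Z2] proved the case $d=2$. Kolb [K2] proved (1) assuming a vanishing conjecture for its coefficients. Amini [A] proved that conjecture for all $d$, and computed $\deg_\square$ in the basis of irreducible components. To my knowledge, this Kolb–Amini theorem is the best known result on the convergence problem.

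Several other results are related.

- The $\delta$-forms of Gubler–Künnemann [GK] and Mihatsch [M] give an intersection theory for piecewise smooth metrics.
- Vilsmeier [V] compared the real and non-archimedean Monge–Ampère measures on $d$-dimensional faces. See [BMP] and [Lin] for polyhedral and toric metrics.
- Y. Li [Li] proposed a heuristic formula for the non-archimedean Monge–Ampère measure on all faces. It anticipates the shape of (2) below.
- Baer and Jerison [BJ] found the optimal Besov regularity for the Hessian determinant on $\mathbb R^N$.

### 1.3 Results for semistable schemes

Let $C^k(\Delta)$ be the space of continuous functions that are $C^k$ on each closed face. For $0<s\le2$, let $\Lambda^s$ be the space of continuous functions that, on each closed face,

- are $s$-Hölder, if $s\le1$;
- are $C^1$ with $(s-1)$-Hölder derivative, if $s>1$.

Write $\|\cdot\|_s$ for the usual norm.

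Call a face $\sigma$ *active* if $\deg(E_\sigma\cdot E_{j_1}\cdots E_{j_{d-\dim\sigma}})\ne0$ for some indices. Let $\nu$ be the largest dimension of an active face. Every $d$-dimensional face is active, so $\nu=d$ for $\Gamma^d$ when $\Gamma$ has an edge. If no face of positive dimension is active, all the pairings vanish (§2). We therefore assume $\nu\ge1$.

For $f\in C^1(\Delta)$ and $x\in\sigma^\circ$, define the real divisor
$$
\nabla f(x)=\sum_j\partial_jf(x)E_j,\qquad
\partial_jf(x)=\frac{d}{d\epsilon}\Big|_{0^+}f\big((1-\epsilon)x+\epsilon e_j\big),
$$
where $\partial_jf(x)=0$ if $\sigma$ and $e_j$ lie in no common face. For symmetric $m\times m$ matrices, let $\mathrm{MD}(Q_1,\dots,Q_m)$ be the coefficient of $\lambda_1\cdots\lambda_m$ in $\det\sum\lambda_aQ_a$.

**Theorem A.** Let $0<s_0\le\dots\le s_d\le2$, and put $\rho=s_0+\dots+s_\nu-2\nu$.

**(a) Convergence.** If $\rho>0$ and $f_i\in\Lambda^{s_i}$, then $\langle f\rangle$ exists and is independent of the ordering of the components. Moreover
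$$
|\langle f\rangle_n-\langle f\rangle|\le Cn^{-\rho}\prod_i\|f_i\|_{s_i},
$$
where $C$ depends only on $\mathcal X$ and the $s_i$.

**(b) Formula.** If $f_0\in C^0(\Delta)$ and $f_1,\dots,f_d\in C^2(\Delta)$, the limit exists and
$$
\langle f\rangle=\sum_\sigma\sum_{\substack{A\subseteq[d]\\|A|=\dim\sigma}}
\int_{\sigma^\circ}f_0\;\mathrm{MD}\big((\mathrm{Hess}_tf_a|_\sigma)_{a\in A}\big)\,
\deg\Big(E_\sigma\prod_{b\in[d]\setminus A}\nabla f_b\Big)\,dt. \tag{2}
$$
At a vertex, $\mathrm{MD}=1$ and integration means evaluation.

**(c) Sharpness, for every $\mathcal X$.** Suppose $s_0,\dots,s_\nu\notin\{1,2\}$. There are $f_i\in\Lambda^{s_i}$ such that $\langle f\rangle_n$ is unbounded if $\rho\le0$, and $\limsup n^\rho|\langle f\rangle_n-\langle f\rangle|>0$ if $\rho>0$. There are also smooth $f_i$ whose error has exact order $n^{-2}$.

**(d) Arithmetic meaning.** If $\mathcal X$ is projective and all $f_i\in\Lambda^2$, then the $f_i$ define integrable metrics on the trivial bundle in the sense of Zhang [Z1]. Their local intersection number is $\langle f\rangle$.

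For a common exponent $s$, the threshold is therefore
$$
s>\frac{2\nu}{\nu+1}.
$$
In Kolb's setting with $d\ge2$, the limit exists for all piecewise $C^{1,\gamma}$ functions **if and only if** $\gamma>\frac{d-1}{d+1}$.

### 1.4 Results for products of curves

For subsets $S_0,\dots,S_d$ and $J$ of $[d]$, put $N(J)=\{i:S_i\cap J\ne\emptyset\}$. Let $\mathcal T_d$ be the set of tuples $\mathbf S=(S_0,\dots,S_d)$ such that
$$
|N(J)|\ge|J|+1\quad\text{for all nonempty }J\subseteq[d].
$$
This is Postnikov's *dragon marriage condition* [P]. Call $J$ *tight* if equality holds.

Use coordinates $u\in[0,1]^d$ on each cube of $\Gamma^d$, and let $\mathbf 1_U$ be the indicator vector of $U\subseteq[d]$. Put
$$
\delta_S^hf(u)=\sum_{U\subseteq S}(-1)^{|S\setminus U|}f(u+h\mathbf 1_U).
$$
The set $\mathrm{Diag}_{\mathcal P}$ consists of the points of the open cubes where $u_j=u_k$ exactly when $j,k$ lie in the same block. It carries Lebesgue measure in one coordinate per block.

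**Theorem B.** For the Gross–Schoen model the following hold.

**(a)** For all functions $f_i$ and all $n$,
$$
\langle f\rangle_n=(-n)^d\sum_{\text{cubes}}\ \sum_{u\in\frac1n\{0,\dots,n-1\}^d}\ \sum_{\mathbf S\in\mathcal T_d}\ \prod_{i=0}^d\delta^{1/n}_{S_i}f_i(u).
$$

**(b)** The coefficients in (1) are
$$
\deg_\square(F_{v_0}\cdots F_{v_d})=(-1)^d\sum_{\mathbf S\in\mathcal T_d,\ S_i\subseteq v_i}(-2)^{|S_0|+\dots+|S_d|}.
$$

**(c)** If $f_i\in C^d(\Delta)$, the limits $\partial^{\mathcal P}_Sf_i=\lim_{h\downarrow0}h^{-\alpha(S,\mathcal P)}\delta^h_Sf_i$ exist on $\mathrm{Diag}_{\mathcal P}$, and
$$
\langle f\rangle=(-1)^d\sum_{\mathbf S\in\mathcal T_d}\ \sum_{\substack{\mathcal P\text{ with all}\\ \text{blocks tight}}}\int_{\mathrm{Diag}_{\mathcal P}}\prod_i\partial^{\mathcal P}_{S_i}f_i.
$$

**(d)** If the $f_i$ are $C^d$ on each closed cube, then
$$
\langle f\rangle=(-1)^d\sum_{\mathsf T}\int_{\Gamma^d}\prod_{i=0}^d\Big(\prod_{j\text{ an edge of }\mathsf T\text{ at }i}\frac{\partial}{\partial u_j}\Big)f_i.
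$$
Here $\mathsf T$ runs over the trees on $\{0,\dots,d\}$ whose edges are labelled bijectively by $[d]$.

The proofs use neither (1) nor Amini's vanishing theorem. The latter follows from B(b).

## 2. A moving lemma uniform in $n$

Locally, $\mathcal X$ is étale over $\operatorname{Spec}R[z_0,\dots,z_d]/(z_0\cdots z_m-\varpi)$. The model $\mathcal X_n$ is the toroidal modification of $\mathcal X\otimes R[\varpi^{1/n}]$ given by the unimodular triangulation $\Delta_n$. Let $\pi:\mathcal X_n\to\mathcal X$ be the natural map. We use the following standard properties of this construction; see [KKMS, Ch. II and Ch. IV §3], [Ka] and [G, §5].

**(F1)** The scheme $\mathcal X_n$ is proper, regular and strictly semistable, with dual complex $\Delta_n$. The divisor $\sum_yZ_y$ is principal, and $H_j:=\pi^*E_j=\sum_yny_jZ_y$.

**(F2)** Let $\tau$ be a simplex of $\Delta_n$, and let $\sigma$ be the smallest face of $\Delta$ containing it. The stratum $Z_\tau$ maps onto $E_\sigma$. The generic fibre is the toric variety of the star of $\tau$ in $\Delta_n|_\sigma$, compatibly with strata. In particular, the map is birational if $\dim\tau=\dim\sigma$.

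**(F3)** Let $\mathrm{red}:\mathcal X(\bar K)\to\Delta$ record the valuations of local equations of the $E_j$. If $g$ is affine on the simplices of $\Delta_n$, then $D_n(g)$ induces the metric $-\log\|1\|=g\circ\mathrm{red}$, where $-\log|\varpi|=1$.

The intersection number of vertical divisors, divided by the degree of the base extension, depends only on their metrics. This follows from the projection formula on a common normal model. Thus (F3) identifies our pairing with Kolb's in the product case. It also gives
$$
\langle f_0,\dots,f_d\rangle_n=\langle f_0^{(n)},\dots,f_d^{(n)}\rangle_{2n}. \tag{3}
$$

Write $y\sim x$ for adjacent vertices of $\Delta_n$. In that case $n(y-x)\in\{0,\pm1\}^r$. Constants $C$ never depend on $n$.

**Lemma 1.** Every monomial $M=Z_xZ_{y_1}\cdots Z_{y_p}H_{j_1}\cdots H_{j_{d-p}}$ satisfies $|\deg M|\le C$. Its degree is zero unless $x$ lies in an active face of dimension at most $p$.

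*Proof.* We use a moving argument in the style of [K1]. We may assume that $\tau=\{x,y_1,\dots,y_p\}$ spans a simplex. We induct on $e=p+1-|\tau|$, which is at most $d$.

Suppose $e=0$, and let $\sigma$ be the smallest face containing $\tau$. By (F2) and the projection formula, $\deg M=\deg(E_\sigma E_{j_1}\cdots E_{j_{d-p}})$ if $\dim\sigma=p$, and $\deg M=0$ otherwise. Both claims follow.

Suppose $e>0$, and choose a repeated factor $Z_z$. The vectors $n(y-z)$, for $y\in\tau\setminus\{z\}$, are linearly independent and belong to a fixed finite set. Hence there is $c\in\mathbb Q^r$ with $|c|\le C$ and $nc\cdot(y-z)=1$ for all these $y$. By (F1), modulo multiples of the whole special fibre,
$$
Z_z\equiv-\sum_jc_jH_j+\sum_{y\notin\tau}\big(nc\cdot(y-z)-1\big)Z_y.
$$
Substitute this for one copy of $Z_z$. Another copy remains, so only $y\sim z$ contribute. There are at most $3^r$ of these, and their coefficients are bounded. Each resulting monomial contains $Z_x$, has smaller $e$, and has no larger $p$. The induction applies. ∎

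If no face of positive dimension is active, then no vertex is active either, because $\sum E_j$ is principal. Lemma 1 then shows that all pairings vanish, as claimed in §1.3.

Put $\mu_{n,x}(g_1,\dots,g_d)=\deg\big(Z_x\prod_aD_n(g_a)\big)$, so that
$$
\langle g_0,\dots,g_d\rangle_n=\sum_{x\in V_n}g_0(x)\,\mu_{n,x}(g_1,\dots,g_d).
$$
Fix $x\in\sigma^\circ\cap V_n$, with $\dim\sigma=m$. For arbitrary vectors $c_a\in\mathbb R^r$, define
$$
T_a=\sum_{y\sim x}n\big(g_a(y)-g_a(x)-c_a\cdot(y-x)\big)Z_y.
$$
By (F1), the divisors $D_n(g_a)$ and $c_a\cdot H+T_a$ have the same class on $Z_x$. Therefore
$$
\mu_{n,x}=\sum_{A\subseteq[d]}\mu^A_{n,x},\qquad
\mu^A_{n,x}=\deg\Big(Z_x\prod_{a\in A}T_a\prod_{b\notin A}(c_b\cdot H)\Big).
$$
Let $\|T_a\|$ be the largest absolute value of a coefficient of $T_a$. Lemma 1 gives
$$
|\mu^A_{n,x}|\le C\prod_{a\in A}\|T_a\|\prod_{b\notin A}|c_b|,
\qquad \mu^A_{n,x}=0\ \text{ unless }\ m\le\min(|A|,\nu). \tag{4}
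$$

We can compute the terms with $|A|=m$. The generic fibre $P$ of $Z_x\to E_\sigma$ is a toric variety. Its fan is cut out in $\mathbb R^m$ by the linear forms $t_a$ and $t_a-t_b$, which we call roots. Its primitive ray generators are $v=\pm\mathbf 1_U$, for $\emptyset\ne U\subseteq[m]$.

For a function $h$ on these generators, put $[h]=\sum_vh(v)P_v$, where the $P_v$ are the toric divisors. Linear functions give principal divisors. By (F2), $T_a|_P=[h_a]$, where $h_a(v)$ is the coefficient of $T_a$ at $x+v/n\in\sigma$. Since $E_\sigma$ is irreducible of dimension $d-m$, the projection formula gives, for $|A|=m$,
$$
\mu^A_{n,x}=\deg_P\Big(\prod_{a\in A}[h_a]\Big)\cdot\deg\Big(E_\sigma\prod_{b\notin A}(c_b\cdot E)\Big). \tag{5}
$$

**Lemma 2.** If $q_a(v)=\frac12v^{\top}Q_av$, then $\deg_P([q_1]\cdots[q_m])=\mathrm{MD}(Q_1,\dots,Q_m)$.

*Proof.* Both sides are multilinear, and the squares of roots span the quadratic forms. So take $q_a=\frac12\beta_a^2$ with $\beta_a$ a root.

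Roots take only the values $0,\pm1$ on the ray generators, so $[q_a]=[\frac12|\beta_a|]$. This divisor is nef, and its polytope is the segment $[-\beta_a/2,\beta_a/2]$. By the mixed volume formula [F, §5.4], the left side is $|\det(\beta_1,\dots,\beta_m)|$. The right side is $\det(\beta_1,\dots,\beta_m)^2$. The determinant is a minor of the incidence matrix of a directed graph, so it is $0$ or $\pm1$. ∎

## 3. Proof of Theorem A(b)

For $f\in C^1(\Delta)$ and $x\in\sigma^\circ$, let $c=(\partial_jf(x))_j$. If $y$ lies in a face $\sigma'\supseteq\sigma$, then $\sum_j(y_j-x_j)(e_j-x)=y-x$. Hence
$$
c\cdot(y-x)=d(f|_{\sigma'})_x(y-x). \tag{6}
$$
Thus a single vector $c$ gives the Taylor approximation on all faces through $x$.

Choose the $c_a$ in this way for $f_1,\dots,f_d$, so that $c_a\cdot E=\nabla f_a(x)$. Taylor's theorem gives, uniformly in $x$,
$$
\|T_a\|=O(1/n),\qquad h_a(v)=\frac1{2n}v^{\top}\big(\mathrm{Hess}_tf_a|_\sigma\big)(x)\,v+o(1/n).
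$$
Let $m=\dim\sigma$. By (4), the terms with $|A|<m$ vanish, and those with $|A|>m$ are $O(n^{-m-1})$. By (5) and Lemma 2,
$$
\mu_{n,x}=n^{-m}\sum_{|A|=m}\mathrm{MD}\big((\mathrm{Hess}_tf_a|_\sigma(x))_{a\in A}\big)\deg\Big(E_\sigma\prod_{b\notin A}\nabla f_b(x)\Big)+o(n^{-m}),
$$
uniformly on $\sigma^\circ\cap V_n$. The sum over $A$ extends continuously to $\sigma$. Multiplying by $f_0(x)$ and summing over $x$ gives Riemann sums for (2), up to $o(1)$. ∎

## 4. Proof of Theorem A(a)

Normalize so that $\|f_i\|_{s_i}\le1$. Since $0<\rho\le s_0+s_1-2$, we have $s_a>1$ for all $a\ge1$. We compare dyadic scales, as in Young's construction of the Stieltjes integral.

**Step 1: $|\langle f\rangle_{2n}-\langle f\rangle_n|\le Cn^{-\rho}$.**

Interpolation reproduces affine functions, so
$$
\|f_a-f_a^{(n)}\|_\infty\le Cn^{-s_a}. \tag{7}
$$
By (3) and multilinearity, the difference in question is a sum of $d+1$ pairings at level $2n$. In the $i$-th pairing, entry $i$ is $f_i-f_i^{(n)}$, and every other entry $g_a$ is $f_a$ or $f_a^{(n)}$.

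By symmetry, we may expand as in §2 with entry $i$ in the role of $g_0$. At $x\in V_{2n}$, choose $c_a=(\partial_jf_a(x))_j$ if $s_a>1$, and $c_a=0$ otherwise. By (6), (7) and the Hölder condition, both choices of $g_a$ give
$$
|c_a|\le C,\qquad\|T_a\|\le Cn^{1-s_a}.
$$

An open face of dimension $m$ contains $O(n^m)$ vertices. By (4), its contribution for a set $A\subseteq\{0,\dots,d\}\setminus\{i\}$ vanishes unless $m\le\nu$ and $|A|\ge m$. In the remaining cases it is $O(n^\theta)$, where
$$
\theta=m-s_i+\sum_{a\in A}(1-s_a)=m-1+\sum_{a\in A\cup\{i\}}(1-s_a).
$$
The last sum has at least $m+1$ terms. The numbers $1-s_a$ are nonincreasing, and they are negative for $a\ge1$. Consequently
$$
\theta\le m-1+\sum_{a=0}^m(1-s_a)=2m-\sum_{a=0}^ms_a\le2\nu-\sum_{a=0}^\nu s_a=-\rho.
$$
The last inequality uses $m\le\nu$ and $s_a\le2$. This proves Step 1.

It follows that $L_n(f)=\lim_k\langle f\rangle_{2^kn}$ exists for each $n$, and that
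$$
|\langle f\rangle_{2^kn}-L_n(f)|\le C(2^kn)^{-\rho}\prod_i\|f_i\|_{s_i}\qquad(k\ge0). \tag{8}
$$

**Step 2: $L_n$ is independent of $n$.**

We use Bernstein polynomials. For $x\in\Delta$, let $\Xi_N(x)$ be a sum of $N$ independent random vertices, each equal to $e_j$ with probability $x_j$. Put $B_Ng(x)=\mathbb E\,g(\Xi_N(x)/N)$. For continuous $g$, this function is continuous on $\Delta$, is polynomial on each face, and converges uniformly to $g$.

We claim that $\|B_Ng\|_s\le C\|g\|_s$, uniformly in $N$. For $x,y$ in a common face, couple the summands optimally. Then $\mathbb E|\Xi_N(x)-\Xi_N(y)|_1\le N|x-y|_1$, and Jensen's inequality proves the claim for $s\le1$. For $s>1$, apply the same argument to
$$
\partial_{e_i-e_j}B_Ng(x)=\mathbb E\int_0^1(\partial_{e_i-e_j}g)\Big(\frac{\Xi_{N-1}(x)+we_i+(1-w)e_j}{N}\Big)\,dw.
$$

Thus (8) holds for $B_Nf=(B_Nf_i)_i$, uniformly in $N$. At each fixed level the pairing is continuous under uniform convergence. Hence $L_n(f)=\lim_NL_n(B_Nf)$.

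By A(b), $L_n(B_Nf)$ is given by (2), which does not involve $n$. Formula (2) is also independent of the ordering, because reordering changes the coordinates $t$ by a unimodular affine map. So $L_n(f)$ depends on neither. Taking $k=0$ in (8) completes the proof. ∎

## 5. Proof of Theorem A(c)

Choose an active face $\sigma$ of dimension $\nu$, and indices with
$$
\kappa=\deg(E_\sigma E_{l_{\nu+1}}\cdots E_{l_d})\ne0.
$$
Regard the coordinates $t_1,\dots,t_\nu$ of $\sigma$ as linear forms on $\mathbb R^r$. Choose a closed cube $Q\subset\sigma^\circ$ of side $4^{-k_0}$, with vertices in $4^{-k_0}\mathbb Z^\nu$. Choose a smooth function $\chi$ on $\mathbb R^r$ that equals $1$ on $Q$ and vanishes on all faces not containing $\sigma$.

Given a function $F$ on $\mathbb R^\nu$ supported in $Q$, and functions $\phi_a$ of one variable, set
$$
f_0=\chi\cdot F(t),\qquad f_a=\phi_a(t_a)\quad(1\le a\le\nu),\qquad f_b=x_{l_b}\quad(b>\nu).
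$$
Only vertices in $\sigma^\circ$ contribute to $\langle f\rangle_n$. Indeed, (4) excludes the interiors of larger faces, and $f_0$ vanishes on the other faces.

Take $c_a=0$ for $a\le\nu$. For $b>\nu$ take $c_b=e_{l_b}$, so that $T_b=0$. Only $A=[\nu]$ survives. Put
$$
\delta^2\phi(t)=\phi(t+1/n)-2\phi(t)+\phi(t-1/n).
$$
Since $v_a\in\{0,\pm1\}$, the function $h_a(v)$ is a linear function plus $\frac n2\delta^2\phi_a(t_a)v_a^2$. Now (5) and Lemma 2 give the exact identity
$$
\langle f\rangle_n=\kappa\sum_{t\in\frac1n\mathbb Z^\nu}F(t)\prod_{a=1}^\nu n\,\delta^2\phi_a(t_a). \tag{9}
$$

**Hölder examples.** We use Weierstrass-type series. Let $F$ vanish outside $Q$, and put
$$
F(t)=\sum_{k\ge k_0}4^{-ks_0}\prod_{a=1}^\nu\sin^3(2\pi4^kt_a)\ \text{ on }Q,\qquad
\phi_a(t)=\sum_{k\ge k_0}4^{-ks_a}\sin(2\pi4^kt).
$$
Each product of cubed sines, extended by zero, is $C^2$. Its derivatives of order $j\le2$ are $O(4^{jk})$. For $0<\gamma<1$ we have $\sum_k4^{-k\gamma}\min(1,4^kh)\le Ch^\gamma$. Applying this to each series or to its derivative shows that $f_i\in\Lambda^{s_i}$.

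Take $n=2\cdot4^N$. Terms with $k\ge N$ vanish on the grid. For $k_0\le k,l<N$, the function $\sin^3(2\pi4^kt)\sin(2\pi4^lt)$ has frequencies that are divisible by $4^{k_0}$ and smaller than $n$ in absolute value. Its grid average over a half-open side of $Q$ therefore equals its continuous average. That average is $3/8$ if $k=l$, and $0$ otherwise. Also,
$$
\delta^2\sin(2\pi\lambda t)=-4\sin^2(\pi\lambda/n)\sin(2\pi\lambda t).
$$
Substitution in (9) gives
$$
\langle f\rangle_n=\kappa'\sum_{k_0\le k<N}4^{-k\rho}\left(\frac{\sin(\pi4^k/n)}{\pi4^k/n}\right)^{2\nu},
\qquad\kappa'=\kappa\Big(-\tfrac32\pi^24^{-k_0}\Big)^\nu\ne0.
$$
The quotients in parentheses lie between $\frac8\pi\sin\frac\pi8$ and $1$. If $\rho\le0$, the sum is unbounded. If $\rho>0$, the limit is $\kappa'\sum_{k\ge k_0}4^{-k\rho}$, and the error is at least $|\kappa'|4^{-N\rho}\ge|\kappa'|n^{-\rho}$.

**Smooth example.** Take $F$ smooth with $\int F=1$. Take $\phi_1=t^4$, and $\phi_a=t^2$ for $a\ge2$. Then (9) becomes
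$$
\langle f\rangle_n=2^{\nu-1}\kappa\,n^{-\nu}\sum_tF(t)\,(12t_1^2+2n^{-2}).
$$
By Poisson summation, Riemann sums of smooth compactly supported functions converge faster than any power of $1/n$. The error is therefore asymptotic to $2^\nu\kappa n^{-2}$. ∎

## 6. Proof of Theorem A(d)

A metric is *semipositive* if it is a uniform limit of metrics given by nef models. It is *integrable* if it is a quotient of semipositive metrics. Local intersection numbers of integrable metrics are obtained by multilinearity and by passing to the limit along any such approximations [Z1, CL]. It therefore suffices to write the interpolants as differences of uniformly convergent nef model metrics on one fixed line bundle.

Let $f\in\Lambda^2$. On each maximal cell of $\Delta_n|_\sigma$, the gradient of $f^{(n)}$ is within $O(1/n)$ of that of $f|_\sigma$. So this gradient is bounded, and its jumps across interior walls are $O(1/n)$. We may perturb the values on $V_n$ to rational numbers, so slightly that these bounds persist and $\langle f\rangle_n$ changes by at most $1/n$.

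Put $q=\sum_{a\le b}(x_a+\dots+x_b)^2$. The interpolant of each summand is convex, with slope jump $2/n$ along the corresponding cutting hyperplanes. Choose a large integer $\lambda$, independent of $n$. Then both
$$
g=f^{(n)}+\lambda q^{(n)}\qquad\text{and}\qquad g=\lambda q^{(n)}
$$
are convex on every face. They have bounded Lipschitz norms and converge uniformly.

We claim that each such $g$ is a finite maximum of rational linear forms $c\cdot x$ with $|c|\le C$. Write an affine piece of $g|_\sigma$ as a linear form $\ell$ in the coordinates $x_j$ belonging to $\sigma$. Its coefficients are bounded, and $\ell\le g$ on $\sigma$. For $y\in\Delta$, put $\epsilon=\sum_{e_j\notin\sigma}y_j$. If $\epsilon<1$, let $y'\in\sigma$ be the normalized projection of $y$. It lies in a common face with $y$, at distance $O(\epsilon)$. Hence
$$
g(y)\ge g(y')-C_1\epsilon\ge\ell(y')-C_1\epsilon\ge\ell(y)-C_2\epsilon.
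$$
For a large integer $C_2$, the bound $g(y)\ge\ell(y)-C_2\epsilon$ also holds when $\epsilon=1$. The maximum of all the forms $\ell-C_2\epsilon$ is therefore $g$, which proves the claim.

Choose an ample $\mathcal L$ such that $\mathcal L+c\cdot E$ is nef whenever $|c|\le C$. Let $N$ clear the denominators of the vectors $c$ defining $g$, and blow up the fractional ideal $\sum_c\mathcal O(Nc\cdot E)$. It becomes $\mathcal O(ND)$, where $D$ has metric function $g\circ\mathrm{red}$. The bundle $\mathcal L^{\otimes N}(ND)$ is a quotient of a direct sum of nef line bundles, so it is nef. These are the required approximations. ∎

## 7. Proof of Theorem B

Consider the Gross–Schoen model of the $d$-th power of the conic $x_0x_1=\varpi z^2$. Its dual complex is the triangulated cube, and its components are $C_U$ for $U\subseteq[d]$. Let $\deg_\square$ be its intersection number. Kolb's Fourier basis is $F_v=\sum_U(-1)^{|v\cap U|}C_U$. His localization theorem ([K1, Prop. 4.23], [K2, §3.2]) gives
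$$
\langle f\rangle_n=n^d\sum_{\text{cubes}}\ \sum_{u\in\frac1n\{0,\dots,n-1\}^d}\deg_\square\prod_{i=0}^d\Big(\sum_Uf_i(u+\mathbf 1_U/n)\,C_U\Big). \tag{10}
$$
We use a different basis, $M_S=\sum_{U\supseteq S}C_U$.

**Proposition 3.** The degree $\deg_\square(M_{S_0}\cdots M_{S_d})$ equals $(-1)^d$ if $\mathbf S\in\mathcal T_d$, and equals $0$ otherwise.

*Proof.* The function of $M_S$ on the cube is $\min_{j\in S}u_j$, read as $1$ when $S=\emptyset$. The generic fibre is $(\mathbb P^1)^d$. A torus point with valuation vector $t$ reduces to $u_j=\min(1,\max(0,t_j))$. Hence the metric function of $M_S$ is $b_S-a_S$, where
$$
a_S(t)=\max(-1,\,-t_j:j\in S),\qquad b_S(t)=\max(0,\,-t_j:j\in S).
$$
Both functions are convex, with slope polytope $\Sigma_S=\mathrm{conv}(0,\,-e_j:j\in S)$.

We use toric intersection theory [BPS, §§2.7, 3.7, 4.7]. Normalize mixed volumes by $\mathrm{MV}(\Sigma,\dots,\Sigma)=d!\,\mathrm{vol}\,\Sigma$. Convex rational piecewise affine functions $g_1,\dots,g_d$ on $\mathbb R^d$ define nef divisors on a toric modification. Their intersection with a vertical divisor of function $g_0$ is $\int g_0\,\mathrm{MA}(g_1,\dots,g_d)$, where
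$$
\mathrm{MA}(g_1,\dots,g_d)=\sum_p\mathrm{MV}\big(\partial g_1(p),\dots,\partial g_d(p)\big)\,\delta_p
$$
and $\partial g_i(p)$ is the subdifferential. This measure is positive. Its total mass is the mixed volume of the slope polytopes.

For $I\subseteq[d]$, let $\mathrm{MA}_I$ be this measure with $g_i=a_{S_i}$ for $i\in I$, and $g_i=b_{S_i}$ for $i\notin I$. Then
$$
\deg_\square\prod_iM_{S_i}=\sum_{I\subseteq[d]}(-1)^{|I|}\int(b_{S_0}-a_{S_0})\,\mathrm{MA}_I. \tag{11}
$$
Each $\mathrm{MA}_I$ has mass $\mathrm{MV}(\Sigma_{S_1},\dots,\Sigma_{S_d})$. This is at most $1$, since $\Sigma_{S_i}\subseteq\Sigma_{[d]}$.

Suppose first that $S_1,\dots,S_d$ have no system of distinct representatives. By Hall's theorem, some $J$ meets fewer than $|J|$ of them, so $\mathbf S\notin\mathcal T_d$. More than $d-|J|$ of the polytopes then lie in a subspace of dimension $d-|J|$. All the measures vanish, as required.

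Otherwise, reorder the sets so that $i\in S_i$ for $i\in[d]$. Draw an arrow $i\to j$ whenever $j\in S_i$. Fix $I$, and let $U\subseteq I$ be the set of vertices from which $[d]\setminus I$ cannot be reached. At the point $\mathbf 1_U$, each subdifferential contains a segment.

- If $i\notin I$, then $i\in S_i\setminus U$, so $\partial b_{S_i}\supseteq[0,-e_i]$.
- If $i\in U$, then $S_i\subseteq U$, so $\partial a_{S_i}\supseteq[0,-e_i]$.
- If $i\in I\setminus U$, let $j$ follow $i$ on a shortest path to $[d]\setminus I$. Then $i,j\in S_i\setminus U$, so $\partial a_{S_i}\supseteq[-e_i,-e_j]$.

Order the vertices by their distance to $[d]\setminus I$. The directions of the segments then form a triangular matrix of determinant $\pm1$. So $\mathrm{MA}_I$ has mass at least $1$ at $\mathbf 1_U$, and hence $\mathrm{MA}_I=\delta_{\mathbf 1_U}$.

Let $G$ be the set of vertices reachable from $S_0$, including $S_0$ itself. The integral in (11) is $1$ if $S_0\subseteq U$, and $0$ otherwise. The condition $S_0\subseteq U$ is equivalent to $G\subseteq I$. Thus (11) equals $\sum_{I\supseteq G}(-1)^{|I|}$, which is $(-1)^d$ if $G=[d]$ and $0$ otherwise.

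Finally, $N(J)\supseteq J$ always holds. Equality holds exactly when $[d]\setminus J$ contains $S_0$ and is closed under arrows. A nonempty such $J$ exists exactly when $G\ne[d]$. Hence $G=[d]$ is equivalent to $\mathbf S\in\mathcal T_d$. ∎

**Proof of B(a) and B(b).** Möbius inversion gives
$$
\sum_Uf(u+h\mathbf 1_U)C_U=\sum_S\delta^h_Sf(u)\,M_S.
$$
Expanding $\prod_{j\in v}(1-2u_j)$ on $\{0,1\}^d$ gives $F_v=\sum_{S\subseteq v}(-2)^{|S|}M_S$. Now apply (10) and Proposition 3. ∎

For $\mathbf S\in\mathcal T_d$ and any partition $\mathcal P$, we have
$$
\sum_i\alpha(S_i,\mathcal P)=\sum_{B\in\mathcal P}|N(B)|\ge d+|\mathcal P|, \tag{12}
$$
with equality exactly when every block is tight. The set $\mathcal T_d$ is stable under enlarging the $S_i$. So B(b) shows that $\deg_\square\prod F_{v_i}=0$ unless $(v_0,\dots,v_d)\in\mathcal T_d$. Together with (12), this recovers Kolb's vanishing condition for all $d$.

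**Proof of B(c).** Let $\tau_U$ denote translation by $h\mathbf 1_U$. Then
$$
\delta^h_S=\prod_{\substack{B\in\mathcal P\\B\cap S\ne\emptyset}}\ \sum_{\emptyset\ne U_B\subseteq B\cap S}(-1)^{|(B\cap S)\setminus U_B|}(\tau_{U_B}-1).
$$
Suppose the coordinates of $u$ coincide exactly according to $\mathcal P$. Suppose also that distinct coordinates differ by at least $h$, and that all coordinates lie in $[0,1-h]$.

For each choice of the $U_B$, the parallelotope $u+\sum_B[0,h]\mathbf 1_{U_B}$ lies in one closed simplex. Indeed, the weak order between blocks is preserved, and within $B$ the coordinates in $U_B$ are at least the others. This simplex can be chosen to depend only on the $U_B$ and on the order of the coordinates of $u$.

The corresponding term of $h^{-\alpha(S,\mathcal P)}\delta^h_Sf(u)$ is, up to its sign, the average of $(\prod_B\partial_{\mathbf 1_{U_B}})f$ over the parallelotope. It follows that $\partial_S^{\mathcal P}f$ exists and extends continuously to the closure of each component of $\mathrm{Diag}_{\mathcal P}$. Moreover, uniformly over such $u$,
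$$
\delta^h_Sf(u)=h^{\alpha(S,\mathcal P)}\big(\partial^{\mathcal P}_Sf(u)+o(1)\big).
$$

With $h=1/n$, this applies to every grid point in B(a). Group the grid points by $\mathcal P$. For fixed $\mathbf S$ and $\mathcal P$, their contribution is
$$
(-1)^d\,n^{d+|\mathcal P|-\sum_i\alpha(S_i,\mathcal P)}\Big(\int_{\mathrm{Diag}_{\mathcal P}}\prod_i\partial^{\mathcal P}_{S_i}f_i+o(1)\Big).
$$
By (12), only the partitions into tight blocks survive in the limit. ∎

**Proof of B(d).** Now $\delta^h_Sf=O(h^{|S|})$, so $\partial^{\mathcal P}_Sf=0$ whenever $S$ meets a block twice. For $\mathbf S\in\mathcal T_d$, each $j$ belongs to at least two of the $S_i$. If $B$ is tight and $|B|\ge2$, then
$$
\sum_i|S_i\cap B|\ge2|B|>|N(B)|,
$$
so some $S_i$ meets $B$ twice. Only the partition into singletons therefore contributes.

Its blocks are tight when each $N(\{j\})$ has two elements, and so is an edge on $\{0,\dots,d\}$. The condition defining $\mathcal T_d$ then says that these $d$ edges contain no cycle. Equivalently, they form a tree. ∎

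**Comparison with Kolb's low-dimensional formulas.** For $d=2$, the set $\mathcal T_2$ has six tuples of total size $4$, six of size $5$, and one of size $6$. Thus B(b) gives
$$
\deg_\square F_{\{1,2\}}^3=96-192+64=-32,\qquad
\deg_\square(F_{\{1\}}F_{\{2\}}F_{\{1,2\}})=16,
$$
in agreement with [K1]. For $d=3$, B(d) has the same terms as the formula in [K2], with an overall minus sign that is missing there. Identity (9) confirms this sign independently, after three integrations by parts in the limit.

## References

- [A] O. Amini, *The combinatorial Chow ring of products of graphs*, arXiv:1610.05979.
- [BJ] E. Baer, D. Jerison, *Optimal function spaces for continuity of the Hessian determinant as a distribution*, J. Funct. Anal. 269 (2015).
- [BMP] A. M. Botero, E. Mazzon, L. Pille-Schneider, *Monge–Ampère measures on balanced polyhedral spaces*, arXiv:2603.08664.
- [BPS] J. I. Burgos Gil, P. Philippon, M. Sombra, *Arithmetic geometry of toric varieties. Metrics, measures and heights*, Astérisque 360 (2014).
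- [CL] A. Chambert-Loir, *Mesures et équidistribution sur les espaces de Berkovich*, J. Reine Angew. Math. 595 (2006).
- [F] W. Fulton, *Introduction to Toric Varieties*, Princeton, 1993.
- [G] W. Gubler, *Non-archimedean canonical measures on abelian varieties*, arXiv:0801.4503.
- [GK] W. Gubler, K. Künnemann, *A tropical approach to nonarchimedean Arakelov geometry*, Algebra Number Theory 11 (2017).
- [Ka] K. Kato, *Toric singularities*, Amer. J. Math. 116 (1994).
- [KKMS] G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat, *Toroidal Embeddings I*, Lecture Notes in Math. 339, 1973.
- [K1] J. Kolb, *A simplicial calculus for local intersection numbers at nonarchimedian places on products of semi-stable curves*, arXiv:1404.1623.
- [K2] J. Kolb, *An analytic description of local intersection numbers at non-archimedian places for products of semi-stable curves*, arXiv:1404.2949.
- [Li] Y. Li, *Metric SYZ conjecture and non-archimedean geometry*, arXiv:2007.01384.
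- [Lin] C. Lin, *Non-archimedean Monge–Ampère measures for toric metrics on subvarieties of toric varieties*, arXiv:2609.12969.
- [M] A. Mihatsch, *δ-Forms on Lubin–Tate space*, arXiv:2112.10018.
- [P] A. Postnikov, *Permutohedra, associahedra, and beyond*, Int. Math. Res. Not. (2009).
- [V] C. Vilsmeier, *A comparison of the real and non-archimedean Monge–Ampère operator*, arXiv:1912.06220.
- [Z1] S.-W. Zhang, *Small points and adelic metrics*, J. Algebraic Geom. 4 (1995).
- [Z2] S.-W. Zhang, *Gross–Schoen cycles and dualising sheaves*, Invent. Math. 179 (2010).
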